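\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{a4wide}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\title[Periods of functions of small Fourier rank]{Periods of integer-valued functions of small Fourier rank and the non-abelian idempotent theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an integer-valued element of the Fourier--Stieltjes algebra of a locally compact group, of norm $M$, whose translates span a space of finite dimension $r$. We prove that $f$ is the sum of two integer-valued functions, one constant on the left cosets of an open subgroup and the other constant on the right cosets of an open subgroup, where both indices are at most $\exp(O(M\log^22r))$. For Boolean functions this gives the bound $\exp(O(\sqrt r\log^22r))$. It extends Sanyal's theorem on Fourier dimension and sparsity from $\FF_2^n$ to all groups, with the optimal power of $r$. We show that one subgroup is not enough. As a consequence the optimal number of cosets in the Cohen--Host theorem is $\exp(M^{1+o(1)})$ for functions of rank at most $r$, whenever $4M+1\leq r\leq\exp(M^{o(1)})$.
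\end{abstract}
\maketitle

\section*{Introduction}

By the theorems of Cohen \cite{Cohen} and Host \cite{Host}, an integer-valued element $f$ of the Fourier--Stieltjes algebra $\B(G)$ of a locally compact group $G$ can be written as
\begin{equation}\label{cosets}
f=\sum_{i=1}^{\ell}\pm1_{g_iH_i},
\end{equation}
where the $H_i$ are open subgroups. The characteristic functions appearing here are exactly the non-zero contractive idempotents of $\B(G)$, see \cite{IS}. The quantitative form of the theorem asks how large $\ell$ has to be in terms of $M=\|f\|$. Intervals in cyclic groups of prime order show that $\ell$ may be exponential in $M$. The first upper bound was obtained by Green and Sanders \cite{GS} for abelian groups, and Sanders \cite{SanAb} improved it to $\exp(M^{4+o(1)})$. For finite non-abelian groups Sanders \cite{SanNA,SanTree} reached a triple exponential. The best non-abelian bound that we have found in the literature is $\exp(O(M^4))$. Carenini derived it from a lemma of Beke, Goh, Hatami, Jaffe and Naylor, see \cite[Section 4]{BGHJN}.

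A second measure of the complexity of $f$ is its \emph{rank} $\rk f$, the dimension of the space spanned by its translates. On a finite abelian group this is the number of non-zero Fourier coefficients. A Boolean function of rank $r$ has at most $2^r$ left translates. For $G=\FF_2^n$ this estimate is far from the truth: Sanyal \cite{Sanyal}, building on \cite{TWXZ}, proved that the group of periods has index at most $\exp(O(\sqrt r\log r))$. Boolean functions of small rank on other abelian groups are studied in \cite{CDDGS}. For non-abelian groups we know of no earlier counterpart of Sanyal's theorem. In fact the literal counterpart is false, as the left and the right periods may both form subgroups of index $2^{r/8}$ or more (Example \ref{onesided}). The main result of this paper is that the theorem becomes true in every group once the function is allowed to split into a left periodic and a right periodic part.

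The proof does not use characters. The translates of $f$ generate a lattice, and the canonical filtration of Stuhler \cite{Stuhler} and Grayson \cite{Grayson} provides an invariant subspace $E$ on which this lattice is dense. The right translates of $f$ then have few components orthogonal to $E$, while the left translates have few components in $E$. Both counts come from the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}, which is the only deep result that we use. The combination of that theorem with the canonical filtration goes back to \cite{RS}, see also \cite{RR}.

Throughout the paper $G$ is a locally compact group, logarithms are natural unless a base is shown, and Boolean means $\{0,1\}$-valued. The norm $\|f\|$ of $f\in\B(G)$ is the minimum of $\|\xi\|\|\eta\|$ over all expressions $f(x)=\langle\pi(x)\xi,\eta\rangle$ with $\pi$ a continuous unitary representation \cite{Eymard}. The number $\rk f$ is the rank of the kernel $(x,y)\mapsto f(xy)$, so it does not matter whether left or right translates are used to define it. Both the norm and the rank are subadditive and submultiplicative, and neither increases under composition with a continuous homomorphism. We write $\ell(f)$ for the least number of terms in \eqref{cosets}. The supremum of $\ell(f)$ over all groups and all integer-valued $f$ with $\|f\|\leq M$ and $\rk f\leq r$ is denoted by $\ell(M,r)$.

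Section \ref{SecLat} contains the facts about lattices. In Section \ref{SecPer} we construct the two subgroups and deduce the statements about Boolean functions and class functions. In Section \ref{SecCos} we pass to the idempotent theorem. Sections \ref{SecFew} and \ref{SecMany} show that the estimates are optimal up to logarithmic factors in the exponent. With $C$ denoting absolute constants, the results are the following:
\begin{itemize}
\item an integer-valued $f$ of norm $M$ and rank $r$ is the sum of a right $H$-invariant and a left $K$-invariant integer-valued function, where $H$ and $K$ are open subgroups of index at most $\exp(CM\log^22r)$ (Theorem \ref{main});
\item for Boolean $f$ the indices are at most $\exp(C\sqrt r\log^22r)$, and the power of $r$ cannot be lowered (Corollary \ref{boolean} and Example \ref{address});
\item if $M\geq17$ and $r\geq4M+1$, then $2^{\lfloor M\rfloor/10}<\ell(M,r)\leq\exp(CM\log^22r)$ (Theorems \ref{upper} and \ref{lower}).
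\end{itemize}
The last upper bound improves on $\exp(O(M^4))$ when $\log r=o(M^{3/2})$. It determines the exponent of $M$ in the idempotent theorem when $\log r=M^{o(1)}$. We do not determine this exponent for functions of unrestricted rank.

We close the Introduction with two auxiliary lemmas.

\begin{lemma}\label{finite}
Let $f:G\to\ZZ$ be bounded, continuous and of finite rank $r$. Then $f$ factors through the quotient of $G$ by an open normal subgroup of finite index. Moreover $f\in\B(G)$ and $\|f\|\leq\sqrt r\,\|f\|_\infty$.
\end{lemma}
\begin{proof}
An element of the span of the right translates of $f$ is determined by its values at $r$ suitable points, so $f$ has finitely many right translates. The stabilizer of $f$ under right translations is thus a closed subgroup of finite index. Its normal core is open and of finite index, and $f$ is constant on the cosets of the core. We may therefore assume that $G$ is finite. Then $|G|\,\|f\|$ is the trace norm of the matrix $(f(xy^{-1}))_{x,y\in G}$. This matrix has rank $r$ and Hilbert--Schmidt norm at most $|G|\,\|f\|_\infty$, and the Cauchy--Schwarz inequality finishes the proof.
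\end{proof}

\begin{definition}
Let $f\in\B(G)$ be non-zero, real-valued and of finite rank. A \emph{model} of $f$ is a quadruple $(V,\pi,u,v)$, where $\pi$ is a continuous orthogonal representation of $G$ on a real Euclidean space $V$ of dimension $\rk f$ and $u,v\in V$ are cyclic vectors such that
\[
f(x)=\langle\pi(x)v,u\rangle\quad(x\in G),\qquad |u|^2\leq\|f\|,\qquad |v|^2\leq\|f\|.
\]
\end{definition}

\begin{lemma}\label{model}
Every non-zero real-valued $f\in\B(G)$ of finite rank has a model.
\end{lemma}
\begin{proof}
Write $f(x)=\langle\pi(x)\xi,\eta\rangle$ with $\|\xi\|^2=\|\eta\|^2=\|f\|$. Regard the space of $\pi$ as a real Hilbert space, with the real part of the inner product. Since $f$ is real, the formula for $f$ is unchanged. Let $V_0$ be the closed real span of $\pi(G)\xi$ and let $u$ be the projection of $\eta$ onto $V_0$. Let $V\subset V_0$ be the closed real span of $\pi(G)u$ and let $v$ be the projection of $\xi$ onto $V$. Both projections commute with $\pi$, so $f(x)=\langle\pi(x)v,u\rangle$. The vector $u$ is cyclic for $V$ by construction, and $v$ is cyclic because it is the image of a cyclic vector of $V_0$.

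As $u$ is cyclic, the map $w\mapsto\langle\pi(\cdot)w,u\rangle$ is injective on $V$. It carries the dense subspace $\spn\pi(G)v$ onto the real span of the right translates of $f$, which has dimension $\rk f$. Hence $\dim V=\rk f$.
\end{proof}

\section{Sparse lattices and the canonical subspace}\label{SecLat}

By a lattice we mean a discrete subgroup $L$ of a Euclidean space, not necessarily of full rank. Its covolume in $\spn L$ is denoted by $\det L$, and $\det\{0\}=1$. The dual lattice
\[
L^*=\{w\in\spn L:\langle w,y\rangle\in\ZZ\text{ for all }y\in L\}
\]
satisfies $\det L^*=1/\det L$. We write $P_E$ for the orthogonal projection onto a subspace $E$. A sublattice $A\subset L$ is \emph{primitive} if $A=L\cap\spn A$. In that case $P_{A^\perp}L$ is a lattice and
\begin{equation}\label{detmult}
\det L=\det A\cdot\det(P_{A^\perp}L).
\end{equation}

\begin{definition}
A lattice is \emph{sparse} if each of its sublattices has determinant at least $1$.
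\end{definition}

The next result is the reverse Minkowski theorem.

\begin{theorem}[{\cite[Theorem 1.2]{RS}}]\label{RM}
There is an absolute constant $C_0>0$ such that every sparse lattice $L$ of rank $n\geq1$ satisfies
\[
\sum_{y\in L}\exp\bigl(-C_0|y|^2\log^22n\bigr)\leq\frac32 .
\]
\end{theorem}

In particular, if $L$ is a sparse lattice in a space of dimension $r\geq1$, then
\begin{equation}\label{count}
\#\{y\in L:|y|^2\leq M\}\leq\tfrac32\exp\bigl(C_0M\log^22r\bigr).
\end{equation}

The following lemma and proposition belong to the theory of the canonical filtration \cite{Stuhler,Grayson}. We prove them in the form in which they will be used.

\begin{lemma}\label{submod}
If $A$ and $B$ are primitive sublattices of $L$, then
\[
\det(A\cap B)\det(A+B)\leq\det A\det B.
\]
\end{lemma}
\begin{proof}
The subspace $\spn A\cap\spn B$ is defined by rational equations in a basis of $L$, so it is spanned by vectors of $L$. By primitivity these vectors lie in $A\cap B$. Put $P=P_{(A\cap B)^\perp}$ and $Q=P_{B^\perp}$. Then $Q=QP$, and $Q$ is injective on $\spn PA$. Since $Q$ is a contraction and $Q(A+B)=Q(PA)$, we have $\det Q(A+B)\leq\det PA$. Now $B$ is primitive in $A+B$ and $A\cap B$ is primitive in $A$. By \eqref{detmult} the last inequality therefore reads
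\[
\frac{\det(A+B)}{\det B}\leq\frac{\det A}{\det(A\cap B)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{canonical}
Let $L$ be a lattice spanning a Euclidean space $V$. There is a subspace $E\subset V$ such that
\begin{enumerate}
\item $TE=E$ for every orthogonal transformation $T$ of $V$ with $TL=L$;
\item $P_{E^\perp}L$ is a sparse lattice;
\item $P_EL^*$ is a sparse lattice.
\end{enumerate}
\end{proposition}
\begin{proof}
The determinant of a sublattice of rank $k$ is the length of a non-zero vector in the lattice $\bigwedge^kL$. Hence the determinants of the sublattices of $L$, including $\{0\}$, have a minimum $\delta>0$. Call a sublattice \emph{extremal} if its determinant is $\delta$. An extremal sublattice $B$ is primitive, since otherwise $L\cap\spn B$ would have a smaller determinant. If $A$ and $B$ are extremal, Lemma \ref{submod} gives $\det(A\cap B)\det(A+B)\leq\delta^2$, so $A+B$ is extremal.

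Let $A$ be an extremal sublattice of the largest rank. For every extremal $B$ the lattice $A+B$ has the same rank as the primitive lattice $A$, so $B\subset A$. Thus $A$ is the largest extremal sublattice. We put $E=\spn A$.

Ad (1): $T$ permutes the extremal sublattices, so it preserves the largest one.

Ad (2): Every sublattice of $P_{E^\perp}L$ is of the form $P_{E^\perp}B$ with $A\subset B\subset L$. By \eqref{detmult} its determinant is $\det B/\det A\geq1$.

Ad (3): We have $P_EL^*\subset A^*$, so it is enough to show that $A^*$ is sparse. Let $D$ be a sublattice of $A^*$, and put $F=\spn D$ and $A_0=A\cap F^\perp$. In a basis of $A$ the subspace $E\cap F^\perp$ is defined by equations with integer coefficients, so it is spanned by $A_0$. By \eqref{detmult}, $P_FA$ is a lattice spanning $F$, and
\[
\det(P_FA)=\frac{\det A}{\det A_0}\leq1.
\]
For $d\in D$ and $a\in A$ we have $\langle d,P_Fa\rangle=\langle d,a\rangle\in\ZZ$. Hence $D$ is a sublattice of full rank in $(P_FA)^*$, and $\det D\geq1/\det(P_FA)\geq1$.
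\end{proof}

We call the subspace constructed in this proof the \emph{canonical subspace} of $L$.

\section{From lattices to periods}\label{SecPer}

From now on $C_1=C_0+1$, where $C_0$ is the constant of Theorem \ref{RM}.

\begin{theorem}\label{main}
Let $f\in\B(G)$ be non-zero and integer-valued, of norm $M$ and finite rank $r$. Then there are open subgroups $H,K\subset G$ with
\[
[G:H],\ [G:K]\leq\exp\bigl(C_1M\log^22r\bigr)
\]
and functions $f_1,f_2:G\to\ZZ$, bounded in absolute value by $M+\frac12$, such that $f=f_1+f_2$ and
\[
f_1(xh)=f_1(x),\qquad f_2(kx)=f_2(x)\qquad(x\in G,\ h\in H,\ k\in K).
\]
\end{theorem}
\begin{proof}
Let $(V,\pi,u,v)$ be any model of $f$; one exists by Lemma \ref{model}. Let $L$ be the additive group generated by $\pi(G)v$. For $x,y\in G$ we have
\[
\langle\pi(y)v,\pi(x)u\rangle=f(x^{-1}y)\in\ZZ .
\]
The orbit $\pi(G)u$ contains a basis of $V$, so $L$ is discrete. The orbit $\pi(G)v$ spans $V$, so $L$ has full rank. The same identity shows that $\pi(G)u\subset L^*$.

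Let $E$ be the canonical subspace of $L$. Each $\pi(x)$ is orthogonal and preserves $L$, so it commutes with $P_E$ by Proposition \ref{canonical}(1). Put
\[
v''=P_{E^\perp}v,\qquad u'=P_Eu,
\]
and let $H$ and $K$ be the stabilizers of $v''$ and $u'$ respectively. Then
\[
\pi(G)v''\subset P_{E^\perp}L,\qquad\pi(G)u'\subset P_EL^*.
\]
Both lattices on the right are sparse, and both orbits consist of vectors of squared length at most $M$. By \eqref{count} the indices of $H$ and $K$ are at most $\frac32\exp(C_0M\log^22r)$. Since $M\geq\|f\|_\infty\geq1$ and $\log^22>\log\frac32$, this gives the stated estimate. The subgroups are closed and of finite index, hence open.

Define
\[
a(x)=\langle\pi(x)v'',u\rangle,\qquad b(x)=\langle v,\pi(x)^{-1}u'\rangle .
\]
We have $b(x)=\langle\pi(x)P_Ev,u\rangle$, so $f=a+b$. Moreover $|a|,|b|\leq M$, and $a(xh)=a(x)$, $b(kx)=b(x)$ for $h\in H$, $k\in K$. The functions $a$ and $b$ need not be integer-valued, but their sum is. Therefore, setting $f_1=\lfloor a+\frac12\rfloor$, we get
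\[
f_2:=f-f_1=f-\bigl\lfloor f-b+\tfrac12\bigr\rfloor=\bigl\lceil b-\tfrac12\bigr\rceil .
\]
Thus $f_1$ is a function of $a$ alone and $f_2$ is a function of $b$ alone. They have the required invariance and bounds.
\end{proof}

Combining Theorem \ref{main} with Lemma \ref{finite} we obtain the extension of Sanyal's theorem.

\begin{corollary}\label{boolean}
Let $f:G\to\{0,1\}$ be continuous and of finite rank $r\geq1$. Then the conclusion of Theorem \ref{main} holds with
\[
[G:H],\ [G:K]\leq\exp\bigl(C_1\sqrt r\log^22r\bigr).
\]
In particular $f(x)$ is determined by the pair of cosets $(xH,Kx)$.
\end{corollary}

For class functions, and so for all functions on a finite abelian group, a single normal subgroup suffices.

\begin{corollary}\label{central}
Let $G$ be finite and let $f$ be a non-zero integer-valued class function of norm $M$ and rank $r$. Then $f$ is constant on the cosets of a normal subgroup of index at most $\exp(2C_1M\log^22r)$.
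\end{corollary}
\begin{proof}
Write $f=\sum_{\chi\in S}c_\chi\chi$, where $S$ is a set of irreducible characters and all $c_\chi$ are non-zero. Then $M=\sum|c_\chi|\chi(e)$ and $r=\sum\chi(e)^2$. Since $f$ is real, $S$ is closed under complex conjugation and $c_{\bar\chi}=\overline{c_\chi}$.

Equip $G$ with the uniform probability measure. Let $V\subset L^2(G)$ be the space of real functions in the span of the matrix coefficients of the representations with characters in $S$, and let $\pi$ act by right translations. Put $t_\chi=(|c_\chi|\chi(e))^{1/2}$ and
\[
v=\sum_{\chi\in S}t_\chi\chi,\qquad u=\sum_{\chi\in S}t_\chi\frac{\overline{c_\chi}}{|c_\chi|}\,\chi .
\]
These are cyclic vectors of $V$ with $|u|^2=|v|^2=M$. By the orthogonality relations $\langle\pi(x)v,u\rangle=f(x)$, so we have a model of $f$.

We use this model in the proof of Theorem \ref{main}. The operators $T_gw=w(g^{-1}\cdot g)$ are orthogonal, fix $u$ and $v$, and satisfy $T_g\pi(x)T_g^{-1}=\pi(gxg^{-1})$. They therefore preserve $L$, hence $E$, and so they fix $v''$ and $u'$. It follows that $H$ and $K$ are normal, and $f$ is constant on the cosets of $H\cap K$.
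\end{proof}

\section{From periods to cosets}\label{SecCos}

\begin{theorem}\label{upper}
For all $M,r\geq1$ we have
\[
\ell(M,r)\leq\exp\bigl((C_1+5)M\log^22r\bigr).
\]
All the subgroups in \eqref{cosets} can be taken from two conjugacy classes.
\end{theorem}
\begin{proof}
Let $f\neq0$ be integer-valued with $\|f\|\leq M$ and $\rk f\leq r$. In the notation of Theorem \ref{main},
\[
f=\sum_{xH\in G/H}f_1(x)1_{xH}+\sum_{Kx\in K\backslash G}f_2(x)1_{Kx},
\]
and $Kx$ is a left coset of the open subgroup $x^{-1}Kx$. The coefficients are integers of absolute value at most $M+\frac12$. Hence $\ell(f)\leq(2M+1)\exp(C_1M\log^22r)$. It remains to note that $2M+1\leq e^{2M}\leq\exp(5M\log^22r)$.
\end{proof}

\begin{remark}
In \cite{SanTree} a Boolean function is computed by a decision tree whose vertices test membership in cosets. We may first find $xH$ and then $Kx$. Thus a Boolean function of norm $M$ and rank $r$ on a finite group has such a tree with at most $\exp(2C_1M\log^22r)$ leaves.
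\end{remark}

On $\FF_2^n$ far fewer cosets are needed, as the next proposition shows. Its first step is the granularity argument of \cite{GOSSW}. We shall see in Section \ref{SecMany} that the proposition does not extend to $2$-groups of class two.

\begin{proposition}\label{elementary}
If $f:\FF_2^n\to\ZZ$ has norm $M$ and rank $r\geq1$, then
\[
\ell(f)\leq2M(2r+1)^{\lceil\log_2r\rceil}.
\]
\end{proposition}
\begin{proof}
Dividing by the common kernel of the characters occurring in $f$, we may assume that $n\leq r$. Put $k=\lceil\log_2r\rceil$ and let $\chi$ occur in $f$. Any other character agrees with $\chi$ on $k$ independent random elements with probability $2^{-k}$. Since $(r-1)2^{-k}<1$, there is a homomorphism $\theta:\FF_2^k\to\FF_2^n$ such that $\psi\circ\theta\neq\chi\circ\theta$ for every other character $\psi$ occurring in $f$. Then
\[
\hat f(\chi)=2^{-k}\sum_{t\in\FF_2^k}f(\theta t)\chi(\theta t)\in2^{-k}\ZZ .
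\]

We prove by induction on $k$ that an integer-valued $g$ on $\FF_2^n$, with Fourier coefficients in $2^{-k}\ZZ$, satisfies $\ell(g)\leq2\|g\|(2n+1)^k$. For $k=0$ this holds because every character is a signed sum of at most two cosets. For $k\geq1$ write
\[
g(x)=g(0)+\sum_{j=1}^n1_{\{x_j=1\}}\,g_j(x),
\]
where
\[
g_j(x)=g(x_1,\dots,x_{j-1},1,0,\dots,0)-g(x_1,\dots,x_{j-1},0,0,\dots,0).
\]
Each $g_j$ is integer-valued, has Fourier coefficients in $2^{1-k}\ZZ$, and has norm at most $2\|g\|$. The intersection of two cosets is empty or a coset. Hence
\[
\ell(g)\leq\|g\|+4n\|g\|(2n+1)^{k-1}\leq2\|g\|(2n+1)^k.\qedhere
\]
\end{proof}

\section{Functions with few periods}\label{SecFew}

The first example shows that both summands in Theorem \ref{main} are needed.

\begin{example}\label{onesided}
Let $W$ be the group of permutations of $\Omega=\ZZ/n\ZZ\times\FF_2$ of the form
\[
(j,\varepsilon)\mapsto(j+s,\varepsilon+y_j),\qquad s\in\ZZ/n\ZZ,\quad y\in\FF_2^{\ZZ/n\ZZ}.
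\]
Let $\varphi(g)\in\{0,1\}$ be the second coordinate of $g(0,0)$. The value $\varphi(gh)$ depends on $h$ only through the point $h(0,0)\in\Omega$, so $\rk\varphi\leq2n$. Since $W$ is transitive on $\Omega$, the $2^n$ elements $g$ with $s=0$ give distinct left translates $\varphi(g\,\cdot)$.

On $G=W\times W\times\FF_2$ define
\[
f(g,g',0)=\varphi(g),\qquad f(g,g',1)=\varphi(g'^{-1}).
\]
This is a Boolean function of rank $r\leq8n$. The first factor of $G$ produces at least $2^n$ distinct left translates of $f$, and the second produces at least $2^n$ distinct right translates. Thus the groups of left periods and of right periods both have index at least $2^{r/8}$.
\end{example}

If $G$ is abelian and $f=f_1+f_2$ is as in Theorem \ref{main}, then $H\cap K$ consists of periods of $f$. The number of translates of $f$ is then at most $[G:H][G:K]$. This observation is used in the next two examples.

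\begin{example}\label{address}
Consider the address function, which is also the extremal example in \cite{Sanyal}. It is defined on pairs $(i,y)$, where $i\in\FF_2^k$ and $y\in\FF_2^{2^k}$ has coordinates indexed by $\FF_2^k$, by $f(i,y)=y_i$. Its rank is $r\leq4^k+1$, and its translates by the elements $(0,y)$ are distinct. Hence one of the two indices is at least $2^{2^{k-1}}\geq2^{\sqrt{r-1}/2}$. The power of $r$ in Corollary \ref{boolean} is therefore optimal.
\end{example}

\begin{example}
For $q\geq2$ let $f(x)=\#\{j:x_j=0\}$ on $(\ZZ/q\ZZ)^m$. Then $M=m$ and $r=1+m(q-1)\leq mq$. The function attains its maximum only at $0$, so it has no non-zero period. One of the two indices is thus at least $q^{m/2}\geq(r/M)^{M/2}$. Consequently $\log^22r$ cannot be replaced by $o(\log r)$ in Theorem \ref{main}.
\end{example}

\begin{remark}
The factor $\log^22r$ enters only through \eqref{count}. Any improvement of that estimate carries over to the results of Section \ref{SecPer} and to Theorem \ref{upper}.
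\end{remark}

\section{Functions requiring many cosets}\label{SecMany}

A small group of periods does not force $\ell(f)$ to be large, as Proposition \ref{elementary} shows. The optimality of Theorem \ref{upper} therefore needs a separate argument.

We identify $w\in\FF_2^m$ with a subset of $\{1,\dots,m\}$. We write $|w|$ for its size, $w^c$ for its complement and $\one$ for the full set. We call $w$ \emph{balanced} if $m/5\leq|w|\leq4m/5$. The following lemma is a weak form of the fact that random graphs have large rank-width \cite{LLO}.

\begin{lemma}\label{cutrank}
For $m\geq17$ there is a symmetric $m\times m$ matrix $S$ over $\FF_2$, with zero diagonal, such that for every balanced $w$ the $w\times w^c$ block $S_w$ of $S$ has rank greater than $m/10$.
\end{lemma}
\begin{proof}
Choose the entries above the diagonal independently and uniformly. For a balanced $w$ the block $S_w$ is a uniformly random $p\times q$ matrix with $p+q=m$ and $pq\geq4m^2/25$. A $p\times q$ matrix of rank at most $k=\lfloor m/10\rfloor$ is the product of a $p\times k$ and a $k\times q$ matrix, so there are at most $2^{m^2/10}$ of them. The probability that some balanced block has rank at most $m/10$ is thus at most $2^{m-3m^2/50}<1$.
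\end{proof}

\begin{theorem}\label{lower}
For every integer $m\geq17$ there is a finite $2$-group $G$ of class two and a function $f:G\to\ZZ$ such that
\[
\|f\|\leq m,\qquad\rk f\leq4m+1,\qquad\ell(f)>2^{m/10}.
\]
\end{theorem}
\begin{proof}
Let $S$ be as in Lemma \ref{cutrank} and write $S=A+A^{T}$ with $A$ strictly upper triangular. Let $Z\subset\FF_2^m$ be the subspace of vectors of even size. For $a,a'\in\FF_2^m$ define $c(a,a')\in\FF_2^m$ by
\[
c(a,a')_j=a_j(Aa')_j+(A^{T}a)_ja'_j .
\]
The map $c$ is bilinear. It takes values in $Z$, because the sum of the coordinates of $c(a,a')$ is $2a^TAa'=0$. Hence $G=\FF_2^m\times Z$ is a group with the product
\[
(a,z)(a',z')=(a+a',\,z+z'+c(a,a')),
\]
and $\{0\}\times Z$ is central. We put $f(a,z)=|z|/2$.

Let $\sigma_j(a,z)=(-1)^{z_j}$. For $g=(a,z)$ and $g'=(a',z')$ we have
\[
\sigma_j(gg')=\sigma_j(g)\,\sigma_j(g')\,(-1)^{a_j(Aa')_j}\,(-1)^{(A^Ta)_ja'_j}.
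\]
Each of the last two factors is a kernel of rank at most $2$. Thus $\rk\sigma_j\leq4$, and $\|\sigma_j\|\leq2$ by Lemma \ref{finite}. Since $f=\frac14\sum_j(1-\sigma_j)$, we get $\|f\|\leq m$ and $\rk f\leq4m+1$.

For a subgroup $H\subset G$ let $\overline H$ be its image in the first factor $\FF_2^m$, and put
\[
Z_H=\{z\in Z:(0,z)\in H\},\qquad W_H=\{w\in\FF_2^m:w\cdot z=0\text{ for all }z\in Z_H\}.
\]
Note that $\one\in W_H$. We call $H$ \emph{wide} if $W_H$ contains a balanced vector, and \emph{narrow} otherwise.

Suppose that $H$ is wide and let $w\in W_H$ be balanced. The commutator of $(a,z)$ and $(a',z')$ is $(0,c(a,a')+c(a',a))$. Hence the bilinear form
\[
w\cdot\bigl(c(a,a')+c(a',a)\bigr)=\sum_{j\in w}\sum_{k=1}^mS_{jk}(a_ja'_k+a'_ja_k)=\sum_{j\in w}\sum_{k\in w^c}S_{jk}(a_ja'_k+a'_ja_k)
\]
vanishes on $\overline H\times\overline H$. In the last equality the terms with $k\in w$ cancel because $S$ is symmetric with zero diagonal. The rank of this form is twice the rank of $S_w$. A form vanishing on $\overline H\times\overline H$ has rank at most twice the codimension of $\overline H$. It follows that $\overline H$ has codimension greater than $m/10$. So a coset of $H$ meets fewer than $2^{m-m/10}$ of the $2^m$ fibres $\{a\}\times Z$.

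Suppose next that $H$ is narrow, and let $W_0=\{w\in W_H:|w|<m/5\}$. The sum of two elements of $W_0$ has size less than $2m/5$ and is not balanced, so it lies in $W_0$. Thus $W_0$ is a subspace and $W_H=W_0\cup(\one+W_0)$. Let $J$ be the union of the sets $w\in W_0$. Each $j\in J$ belongs to exactly half of them, so their average size is $|J|/2$, and $|J|<2m/5$. If a coset $gH$ contains $(a,z_0)$, then its intersection with the fibre $\{a\}\times Z$ is $\{a\}\times(z_0+Z_H)$, and
\[
z_0+Z_H=\{z\in Z:w\cdot z=w\cdot z_0\text{ for all }w\in W_0\}.
\]
Therefore on each fibre $1_{gH}$ is the restriction to $Z$ of a Boolean function on $\FF_2^m$ which depends on fewer than $2m/5$ coordinates.

Now assume that \eqref{cosets} holds with $\ell\leq2^{m/10}$. Then some fibre $\{a\}\times Z$ meets none of the cosets $g_iH_i$ with $H_i$ wide. Restricting \eqref{cosets} to this fibre, we obtain a function $P:\FF_2^m\to\ZZ$ with $2P(z)=|z|$ for $z\in Z$, which is a sum of functions of fewer than $2m/5$ coordinates.

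Put $h(z)=2P(z)-|z|$ for $z\in\FF_2^m$. The Fourier expansion of $h$ involves only characters $(-1)^{w\cdot z}$ with $|w|<m/2$. As $h$ vanishes on $Z$, we have
\[
(-1)^{\one\cdot z}h(z)=-h(z)\qquad(z\in\FF_2^m).
\]
The left side involves only characters with $|w|>m/2$, so $h=0$. Thus $2P(z)=|z|$ also for $z$ of odd size, which is impossible because $P$ is integer-valued.
\end{proof}

Taking $m=\lfloor M\rfloor$ in Theorem \ref{lower} and combining it with Theorem \ref{upper}, we obtain our last result.

\begin{corollary}
If $M\to\infty$ and $4M+1\leq r\leq\exp(M^{o(1)})$, then $\ell(M,r)=\exp(M^{1+o(1)})$.
\end{corollary}

\end{document}
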